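# BPS Gauged Skyrmions on Euclidean Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordinary skyrmions on $\mathbb R^3$ never attain their topological energy bound. We prove that gauged skyrmions do. We solve the $\mathrm{SU}(2)$ BPS equation of Cork and Harland with the flat metric on space and the round metric on the target. When the vacuum is traceless, or nearly so, there are solutions of every degree $N\geq1$, made of $2N$ constituents with arbitrary well-separated positions. For every vacuum there are solutions of all sufficiently large degrees. With Skyrme's boundary condition $U\to1$ the bound is also attained in degree one and is sharp in every degree, so classical binding energies vanish exactly.

## 1 Introduction

In Skyrme's theory of nuclei [15], a nucleus with $N$ baryons is an energy-minimising map $U\colon\mathbb R^3\to\mathrm{SU}(2)$ of degree $N$. The energy is at least a fixed multiple of $N$ [7]. If equality held, nuclei would have no classical binding energy, which is a good first approximation to what is observed. However, Manton showed that equality forces a non-constant map to be an isometry [14], and so it is impossible in flat space. Numerically the unit skyrmion exceeds the bound by about 23%, and binding energies are much too large.

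Several modified models do attain a bound in every degree, each at a considerable price. One may discard the Dirichlet term [1], include infinitely many vector mesons [17], or introduce auxiliary fields which adjust algebraically to any given Skyrme field [8].

Another modification is to couple $U$ to an $\mathrm{SU}(2)$ gauge field [2, 4]. Cork, Harland and Winyard [6] derived bounds for a six-parameter family of gauged energies, and tuned the parameters numerically to bring skyrmions close to these bounds. Cork and Harland [5] then found the underlying geometry and a system of BPS equations with three parameters $\alpha,\beta,\gamma$. For the adjoint action they classified the solutions when the parameters are not all zero. Apart from abelian monopoles, these solutions are obtained by solving for the metric on space. This leaves open the question relevant to nuclei: are there non-trivial finite-energy BPS gauged skyrmions when space is flat?

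We answer this in the case $\alpha=\beta=\gamma=0$, which lies outside that classification. The target is the round three-sphere with its standard moment map. Writing the boundary condition as $\operatorname{tr}U\to2\cos\xi_\infty$, our results are as follows.

- For $\xi_\infty$ at or near $\pi/2$, the bound is attained in every degree $N\geq1$. The $N$ points where $U=1$ and the $N$ points where $U=-1$ can be prescribed freely, provided they are far apart (Theorem 6.1).
- For every $\xi_\infty\in[0,\pi]$, the bound is attained in all sufficiently large degrees (Theorem 6.2).
- For $U\to1$, the bound is attained in degree one and equals the infimum of the energy in every degree (Theorem 3.3).

Our strategy descends from Taubes' construction of multi-monopoles [11]. The two types of constituent are modelled on those of calorons [12, 13], which were linked to gauged skyrmions in [4, 6] and glued rigorously by Foscolo and Ross [9]. The large-degree configurations are suggested by magnetic bags [3, 16, 18]. Two difficulties are new. The Weitzenböck formula for the linearised equation has indefinite terms which are not small. Also, the equation fails to be elliptic on the *wall* $\{\operatorname{tr}U=0\}$, whose location is one of the unknowns.

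In Section 2 we recast the BPS equation as a deformed Bogomolny equation, and in Section 3 we find spherically symmetric solutions. Section 4 deals with the Weitzenböck formula, and Section 5 with gluing and the wall. Solutions of higher degree are assembled in Section 6.

## 2 The BPS equation on euclidean space

### 2.1 Energy and degree

Let $U\colon\mathbb R^3\to\mathrm{SU}(2)$, and let $\hat A$ be an $\mathrm{SU}(2)$ connection with curvature $\hat F$. Put
$$L=U^{-1}(\mathrm dU+[\hat A,U]),\qquad K=\tfrac12L\wedge L-\tfrac32\big(\hat F+U^{-1}\hat FU\big).$$
With the inner product $-\frac12\operatorname{tr}(XY)$, the energy and equivariant degree of [5, Section 3] for $\alpha=\beta=\gamma=0$ are
$$E=\int|L|^2+|K|^2,\qquad \deg=\frac1{6\pi^2}\int\langle\star L,K\rangle .$$
When $\hat A=0$ these are the usual Skyrme energy and degree. Completing the square gives $E\geq12\pi^2|\deg|$. For non-negative degree, equality holds precisely when
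$$\star L=K. \tag{2.1}$$
A finite-energy solution of (2.1) therefore minimises $E$ among all configurations of its degree. Negative degrees are obtained by reflecting space. Note that $U\mapsto-U$ preserves $L$ and $K$.

### 2.2 A deformed Bogomolny equation

From now on we identify $\mathfrak{su}(2)$ with euclidean $\mathbb R^3$ using the basis $-\frac{\mathrm i}2\sigma_a$, so that the Lie bracket is the vector product. We regard 1-forms and 2-forms as vector fields. The symbols $\times$, $\operatorname{curl}$ and $\operatorname{div}$ act on spatial indices, and derivatives are covariant where appropriate. We write $(\operatorname{cof}a)_k=\frac12\epsilon_{kij}[a_i,a_j]$.

Where $U\neq\pm1$, write $U=\exp(2\xi n)$ with $0<\xi<\pi$ and $|n|=1$. Superscripts $\parallel$ and $\perp$ denote components relative to $n$, and $J=[n,\cdot\,]$. We use the abbreviations
$$c=\cos\xi,\quad s=\sin\xi,\quad m=\tan\xi,\quad \kappa=\sqrt{\frac{1+2c^2}3},\quad \theta=\frac{2s^2}{3(1+2c^2)},\quad g=\theta m .$$
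For a connection $A$ with covariant derivative $D$ and magnetic field $B=\star F$, set
$$w=Dn,\qquad q=n\cdot\operatorname{cof}w,\qquad H=q-n\cdot B .$$
Then $A$ is determined by $w$ and the connection induced on $n^\perp$, whose curvature is $-HJ$. Moreover
$$B=(q-H)n+J\operatorname{curl}w,\qquad\operatorname{div}H=0,\qquad\operatorname{div}q=\langle w,B\rangle .$$
Hats will denote these quantities for $\hat A$.

After conjugation by $\exp(\xi n)$, the fields $\frac12L$ and $\frac12\star K$ become
$$\Lambda=n\nabla\xi+s\hat w\qquad\text{and}\qquad\operatorname{cof}\Lambda-\tfrac32\big(\hat B^\parallel+c\hat B^\perp\big),$$
where $\operatorname{cof}\Lambda=s^2\hat qn+sJ\nabla\xi\times\hat w$. We now take $\frac32$ as the unit of length. The two components of (2.1) are then
$$\hat H=\nabla\xi+\kappa^2\hat q,\qquad cJ\operatorname{curl}\hat w+s\hat w=\tfrac23sJ\nabla\xi\times\hat w. \tag{2.2}$$

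Define $A=\hat A+(\kappa-1)J\hat w$, so that $w=\kappa\hat w$ and $H=\hat H$. This change of variables and its inverse extend smoothly across $U=\pm1$, because $(\kappa^{\pm1}-1)/s^2$ is a smooth function of $U$ and $s^2J\hat w=[sn,\hat D(sn)]$. Since $\frac23m+\kappa^{-1}\,\mathrm d\kappa/\mathrm d\xi=g$, equations (2.2) are equivalent to
$$\mathcal F:=B+n\nabla\xi+mw-gJ\nabla\xi\times w=0. \tag{2.3}$$
On the wall $c=0$, the perpendicular component of (2.3) is understood to be multiplied by $c$.

Off the wall we can write $U=\pm\exp(2\Phi)$ with $|\Phi|<\pi/2$. For either sign, $\mathcal F-B$ is the same smooth function of $(\Phi,D\Phi)$, including at $\Phi=0$, because $(m-\xi)/\xi^3$ and $g/\xi^3$ are smooth and even. It differs from $D\Phi$ by terms of at least third order. So (2.3) is a deformation of the Bogomolny equation $B+D\Phi=0$.

The formulae above also show that the degree density is
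$$\frac1{4\pi^2}\operatorname{div}\big((\xi-\xi_\infty)H-sc\,\hat q\big) \tag{2.4}$$
for any constant $\xi_\infty$.

**Lemma 2.1.** *Let $(\hat A,U)$ be a $C^2$ configuration with finite energy and $\hat F\in L^2$. Suppose that $\xi\to\xi_\infty\in[0,\pi)$ uniformly at infinity, with $\xi-\xi_\infty\in L^6$. Suppose that $U=\pm1$ at exactly $k_\pm$ points, at each of which $\Phi$ has positive jacobian. Then*
$$\deg=\frac{k_+\xi_\infty+k_-(\pi-\xi_\infty)}\pi. \tag{2.5}$$
*If $\xi_\infty=0$, then $\deg=k_-$ with no assumption on $U^{-1}(1)$.*

*Proof.* Near infinity the vector field in (2.4) lies in $L^1+L^{3/2}$, so there is no boundary term there. The flux of $H$ out of a point where $U=\pm1$ is $\pm4\pi$, and (2.5) follows from the divergence theorem. If $\xi_\infty=0$, the vector field equals $(\xi-sc)\hat q-\xi n\cdot\hat B$, which is $C^1$ across $U=1$. ∎

## 3 Spherically symmetric solutions

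Let $r=|x|$, $n=x/r$, $\xi=\xi(r)$ and $A=(f(r)-1)[n,\mathrm dn]$. Then $w=f\,\mathrm dn$ and $H=x/r^3$. With $p=\xi'$, equation (2.3) reduces to
$$r^2p=1-f^2,\qquad f'=-m(1-\theta p)f. \tag{3.1}$$

We use the classical Briot–Bouquet theorem. It concerns an analytic system $t\dot u=\mathsf Mu+tG(t,u)$ in which the matrix $\mathsf M$ has no positive integer eigenvalue. For each $u(0)\in\ker\mathsf M$ there is a unique local analytic solution, and it depends analytically on parameters.

Substituting $t=r^2$, $\xi=ru_1$ and $f=1-\frac12r^2u_2$ in (3.1) gives
$$t\dot u_1=\tfrac12(u_2-u_1)+O(t),\qquad t\dot u_2=u_1-u_2+O(t),$$
with eigenvalues $0$ and $-\frac32$. So for each $p_0>0$ there is a solution which is smooth at the origin of $\mathbb R^3$ and has $p(0)=p_0$. We call these the *inner solutions*.

The function $j=1-f^2$ satisfies
$$j'=2m(1-\theta p)(1-j),\qquad p=j/r^2. \tag{3.2}$$
Hence $0<j<1$, and an inner solution continues for as long as $\xi<\pi/2$.

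### 3.1 Constituents

For $0\leq\xi\leq\pi/2$ the function $\theta$ increases from $0$ to $\frac23$. Since $18c^2-8c+1>0$, it satisfies
$$\theta\leq\tfrac34(1-c)\leq\tfrac38\xi^2. \tag{3.3}$$

**Lemma 3.1.** *If $p_0\leq\frac56$, then $f$ is decreasing, and*
$$0<f\leq c,\qquad0<p\leq\xi/r\leq p_0,\qquad(1+\theta)p\leq\tfrac{27}{32}.$$

*Proof.* Consider the maximal initial interval on which $(1+\theta)p<1$. There $f$ decreases, and
$$(\log(f/c))'=-m\big(1-(1+\theta)p\big)<0 .$$
So $f\leq c$ and $-f'\leq mf\leq\xi$. It follows that
$$\big(r^4(\xi/r)'\big)'=r(-2ff'-2\xi)\leq0,$$
whence $p\leq\xi/r\leq p_0$ and $f\geq1-\frac5{12}r^2$.

If $r^2\leq\frac{12}5$, this gives $p\leq\frac56-\frac{25}{144}r^2\leq\frac56-\frac14\xi^2$. Therefore
$$(1+\theta)p\leq\big(1+\tfrac38\xi^2\big)\big(\tfrac56-\tfrac14\xi^2\big)\leq\tfrac{27}{32}.$$
If $r^2\geq\frac{12}5$, then $p\leq\frac5{12}$ and $(1+\theta)p\leq\frac{25}{36}$. So the interval is the whole domain of the solution. ∎

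**Proposition 3.2.** *For each $v\in(0,\pi/2]$ there is an inner solution with $p_0\leq\frac56$ which exists for all $r$ and has $\xi\to v$. It satisfies*
$$\frac{1-f^2}r\leq v-\xi\leq\frac1r. \tag{3.4}$$
*For $v\geq v_0>0$ and $r\geq1$, the functions $f$ and $\xi-v+1/r$, and each of their derivatives, are $O(\mathrm e^{-v_0r/5})$ uniformly in $v$.*

*Proof.* The function $\xi+1/r$ decreases, and the smaller function $\xi+(1-f^2)/r$ increases. Let $I_-$ be the set of $p_0\in(0,\frac56]$ for which the first is somewhere less than $v$. Let $I_+$ be the set for which the second is somewhere greater than $v$. These sets are disjoint and relatively open. Any $p_0$ in neither gives a global solution satisfying (3.4), so it suffices to show that both are non-empty.

Small $p_0$ lie in $I_-$, since $\xi+1/r\leq2\sqrt{p_0}$ at $r=p_0^{-1/2}$.

Suppose that $p_0=\frac56$ is not in $I_+$. Then the solution is global, with $\xi<\pi/2$. By (3.3) and Huygens' inequality $m+2s\geq3\xi$,
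$$-(\log f)'=m(1-\theta p)\geq\tfrac18(3m+5s)\geq\xi .$$
Choose $\mu$ with $\pi/2<\mu<\sqrt{5/2}$. The Prasad–Sommerfield functions $\tilde\xi=\mu\coth\mu r-1/r$ and $\tilde f=\mu r/\sinh\mu r$ satisfy
$$r^2\tilde\xi'=1-\tilde f^2,\qquad-(\log\tilde f)'=\tilde\xi,\qquad\tilde\xi'(0)=\mu^2/3<\tfrac56 .$$
The inequalities $\xi>\tilde\xi$ and $f<\tilde f$ hold for small $r$, and are preserved by these equations. As $\tilde\xi\to\mu>\pi/2$, this is a contradiction.

Finally, $\theta p<\frac12$, and (3.4) gives $v_0/2\leq m\leq Cr$ for large $r$. Hence $f=O(\mathrm e^{-v_0r/4})$. The remaining estimates follow from $\xi-v+1/r=\int_r^\infty f^2r^{-2}\,\mathrm dr$ and by differentiating (3.1). ∎

We call this solution $(A,U)$ a *constituent of mass $v$ and sign $+$*, and we call $(A,-U)$ a constituent of mass $v$ and sign $-$. A constituent of sign $\sigma$ has $H=\sigma x/r^3$. Constituents do not meet the wall.

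### 3.2 A skyrmion of degree one

**Theorem 3.3.** *Equation (2.1) has a spherically symmetric solution with $U\to1$, degree $1$ and energy $12\pi^2$. It is smooth off one sphere, $U$ is $C^1$, $\hat A$ is continuous, and $\hat F\in L^2$. For every integer $N$, the infimum of $E$ over smooth configurations of degree $N$ with $U\to1$ is $12\pi^2|N|$.*

*Proof.* We find solutions of (3.1) which reach the wall from inside and from outside at the same radius, and then show that they match.

**Inner solutions.** Let $r_w(p_0)\in(0,\infty]$ be the radius at which $\xi$ reaches $\pi/2$. By (3.2), $j$ increases whenever $j<\frac32r^2$. So $p$ has a positive lower bound on bounded intervals, locally uniformly in $p_0$. Together with continuous dependence, this shows that $r_w$ is continuous. It is infinite for small $p_0$.

We claim that $r_w<0.62$ for large $p_0$. Let $\Theta(\xi)=\int_0^\xi\theta$, so that $\Theta(\pi/2)=\pi(\sqrt3-1)/6$. Since $\theta/s^2$ is increasing and $\int_0^\xi s^2\leq\frac\pi4s^2$, we have $\Theta\leq\frac\pi4\theta$. Fix a small $\delta>0$ and take $p_0>5/(8\delta)$. It suffices to prove that
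$$p(\theta+\delta)>\tfrac58 \tag{3.5}$$
throughout. Indeed, (3.5) gives $r\leq\frac85(\Theta+\delta\xi)$, and $\frac85\Theta(\pi/2)<0.614$.

Consider a first point of equality in (3.5), and put $\lambda=\theta/(\theta+\delta)$ and $\zeta=rp/m$. At this point $rp\leq(\Theta+\delta\xi)/(\theta+\delta)\leq\xi$, so $\zeta\leq1$. Also
$$j\leq\frac85\,\frac{(\Theta+\delta\xi)^2}{\theta+\delta}\leq\frac85\Big(\frac{\Theta^2}\theta+\delta\xi^2\Big)\leq\theta+\tfrac85\delta\xi^2 .$$
The derivative of $p(\theta+\delta)$ is non-positive there. Using (3.2), $j'=r^2p'+2rp$ and $\mathrm d\theta/\mathrm d\xi=2\theta/(m\kappa^2)$, this says that
$$\big(1-\tfrac58\lambda\big)(1-j)\leq\zeta-\lambda\zeta^2/\kappa^2. \tag{3.6}$$
If $\lambda\leq\frac12$, the right side is at most $1-\lambda$, while $j\leq C\theta\leq2C\delta\lambda$. If $\lambda\geq\frac12$, the right side is at most $\kappa^2/(4\lambda)$, while $4\lambda(1-\frac58\lambda)\geq\frac{11}8$ and $1-j\geq\kappa^2-4\delta$. In both cases (3.6) fails for small $\delta$.

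This proves the claim. Hence $r_w$ takes every value in $[0.62,\infty)$.

**Outer solutions.** Put $t=\rho/r$, $\pi-\xi=t^2u_1/\rho$ and $f=1-tu_2$, where $\rho$ is a large parameter. Then (3.1) becomes
$$t\dot u_1=2(u_2-u_1)+O(t),\qquad t\dot u_2=u_1-u_2+O(t).$$
This system is analytic in $1/\rho$ and has eigenvalues $0$ and $-3$. Take the solution with $u(0)=(1,1)$, and continue it inwards. Again $0<j<1$, so $\pi-\xi<1/r$.

At $1/\rho=0$ the solution is $u_1=u_2=f=1/(1+t)$. Moreover $f$ increases with $r$ for $r\geq1$, as $\theta p<1$ there. Hence $f\to0$ locally uniformly on $[1,\infty)$ as $\rho\to\infty$. By continuous dependence, $(\xi,f)\to(\pi-1/r,0)$ locally uniformly on $(2/\pi,\infty)$.

By (3.2), $j$ increases inwards whenever $j<\frac32r^2$, so $p$ stays bounded below for $0.6\leq r\leq1$. The solution therefore reaches the wall at a radius which tends to $2/\pi$ from below. Since $2/\pi>0.63$, we can choose an inner and an outer solution with the same wall radius $r_w<2/\pi$.

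**Matching.** On either side use the variable $t=-\log|c|$, which tends to $+\infty$ at the wall. Equation (3.2) becomes
$$\frac{\mathrm dj}{\mathrm dt}=-\frac{2\theta(1-j)}j\Big(j-\frac{r^2}\theta\Big).$$
Here $r^2/\theta\to j_*=\frac32r_w^2<\frac23$, with $t$-derivative $O(\mathrm e^{-t})$. So $j\to j_*$ from both sides. The factor $2\theta(1-j)/j$ then has a limit greater than $\frac23$, and hence $1-\theta p=O(|c|^{2/3})$.

Thus $f$ and $p$ are continuous at $r_w$, and $f'=O(|r-r_w|^{-1/3})$ is square integrable. At infinity $\pi-\xi=O(r^{-2})$ and $1-f=O(r^{-1})$, with corresponding bounds on derivatives. So the energy is finite and $\hat F\in L^2$. By (2.4) the degree is $\frac1\pi\big[\xi-scf^2/\kappa^2\big]_0^\infty=1$. Replacing $U$ by $-U$ gives the required solution.

Finally, mollify $(\xi,f)$ near $r_w$ and cut it off to $(\pi,1)$ at a large radius. This gives smooth configurations of degree $1$ which equal the vacuum outside a ball and have energy arbitrarily close to $12\pi^2$. Taking $|N|$ disjoint translates, reflected if $N<0$, proves the last statement. ∎

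## 4 The linearised equation

### 4.1 A Weitzenböck formula

Let $(A,\Phi)$ be any smooth configuration away from the wall, and let $\mathcal D(a,\psi)$ be the linearisation of $\mathcal F$ there. By the symmetry $U\mapsto-U$, we may assume $c>0$ in local calculations. Write an $\mathfrak{su}(2)$-valued vector field as $b=Xn+Z$ with $Z\perp n$, and write the formal adjoint as $\mathcal D^*b=(P,T)$.

Varying $A$ in (2.3) gives $\mathcal D(a,0)=\operatorname{curl}a-mJa-g\nabla\xi\times a^\perp$. Therefore
$$\operatorname{curl}b+mJZ=P+e_1,\qquad e_1=-g\nabla\xi\times Z. \tag{4.1}$$

Next we compute $\operatorname{div}b$. The variation $(a,\psi)=(g\tau Jw,\tau n)$ fixes $n$ and the connection on $n^\perp$, and changes $w$ by $g\tau w$. Since
$$\mathcal F=(\nabla\xi+q-H)n+J(\operatorname{curl}w-g\nabla\xi\times w)+mw,$$
it changes $\mathcal F$ by $(\nabla\tau+2g\tau q)n+(1+m^2)\tau w+g\tau\mathcal F^\perp$. Pairing this with $b$, and using $n\cdot\operatorname{div}b=\operatorname{div}X-\langle w,Z\rangle$, we obtain
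$$n\cdot\operatorname{div}b=m^2\langle w,Z\rangle+2gq\cdot X-n\cdot T-g\langle Jw,P\rangle+g\langle\mathcal F,Z\rangle. \tag{4.2}$$

Gauge equivariance of $\mathcal F$ gives $\operatorname{div}P+[\Phi,T]=[\mathcal F_k,b_k]$. On the other hand, we can take the divergence of (4.1) using $\operatorname{div}\operatorname{curl}b=[B_k,b_k]$. Eliminating $B$ by (2.3) and $\operatorname{curl}Z$ by (4.1), we find
$$(\operatorname{div}P)^\perp=[\mathcal F_k,b_k]^\perp+mJ\operatorname{div}b+m(m+g)J\nabla\xi\cdot Z+2gX\cdot(\nabla\xi\times w)-g\nabla\xi\cdot P^\perp .$$
Comparing the two expressions yields
$$(\operatorname{div}b)^\perp=-(m+g)\nabla\xi\cdot Z+2\theta X\cdot J(\nabla\xi\times w)-\frac\xi mT^\perp-\theta J\nabla\xi\cdot P. \tag{4.3}$$
So wherever $\nabla\xi$ and $mw$ are bounded,
$$\operatorname{div}b=e_2+O\big(|\mathcal D^*b|+|\mathcal F|\,|mZ|\big), \tag{4.4}$$
where
$$e_2=\big(m^2\langle w,Z\rangle+2gq\cdot X\big)n-(m+g)\nabla\xi\cdot Z+2\theta X\cdot J(\nabla\xi\times w).$$

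For compactly supported $b$, integration by parts gives
$$\|\operatorname{curl}b+mJZ\|_2^2+\|\operatorname{div}b\|_2^2=\|Db\|_2^2+\|mZ\|_2^2+2\int\langle B+D(mn),\operatorname{cof}b\rangle. \tag{4.5}$$
Here $mn$ is smooth at zeros of $\Phi$, and $B+D(mn)=\mathcal F+m^2n\nabla\xi+gJ\nabla\xi\times w$. The identity remains valid when $b$ crosses the wall, provided that $Z$ vanishes near it.

In view of (4.1), (4.4) and (4.5), a lower bound for $\mathcal D^*$ requires a lower bound for
$$Q=|mZ|^2+2\big\langle m^2n\nabla\xi+gJ\nabla\xi\times w,\operatorname{cof}b\big\rangle-|e_1|^2-|e_2|^2 .$$
This is a quadratic form in $(mZ,X)$, whose coefficients are polynomials in $\theta$, $\nabla\xi$, $mw$ and $\theta w$.

### 4.2 Positivity for constituents

**Lemma 4.1.** *For a constituent of mass $v$, let $V=16p\theta^2f^2/r^2$. Then*
$$Q\geq\tfrac1{100}|mZ|^2-V|X|^2,\qquad|e_1|^2+|e_2|^2\leq C\big(|mZ|^2+V|X|^2\big).$$
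*The newtonian potential $(-\Delta)^{-1}V$ is at most $\min\big\{\frac{11}{20},\frac{9v^5}{20r}\big\}$.*

*Proof.* Use the same oriented orthonormal frame for space and for $\mathfrak{su}(2)$, with third vector $n$. Let $\zeta=mZ$ and $Y=\theta fX/r$. Split their spatial indices into tangential and radial parts, so that $\zeta_T$ is a $2\times2$ matrix. With $\tilde p=(1+\theta)p$, we find $Q=Q_1+Q_2$, where
$$Q_1=(1-\theta^2p^2)|\zeta_T|^2+2p\det\zeta_T+2pY_r\operatorname{tr}\zeta_T-\frac{m^2f^2}{r^2}(\operatorname{tr}\zeta_T+2Y_r)^2,$$
$$Q_2=|\zeta_r|^2-2p\,Y_T\cdot\zeta_r-|\tilde p\zeta_r-2pY_T|^2 .$$
The two final squares make up $|e_2|^2$. The inequality $f\leq c$ of Lemma 3.1 is equivalent to $m^2f^2/r^2\leq p$, and the bound on $e_1$ and $e_2$ follows.

Put $\nu=\frac12\operatorname{tr}\zeta_T$. Then $2\det\zeta_T\geq4\nu^2-|\zeta_T|^2$, and hence
$$Q_1\geq(1-p-\theta^2p^2)|\zeta_T|^2-4p\nu Y_r-4pY_r^2 .$$
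By Lemma 3.1 the first coefficient is at least $1-\tilde p\geq\frac5{32}$. Also $4p|\nu Y_r|\leq\frac17|\zeta_T|^2+14p^2Y_r^2$ and $p\leq\frac56$. Therefore
$$Q_1\geq\tfrac3{224}|\zeta_T|^2-16pY_r^2 .$$
Similarly,
$$Q_2=(1-\tilde p^2)|\zeta_r|^2+2p(2\tilde p-1)\,Y_T\cdot\zeta_r-4p^2|Y_T|^2\geq\big(\tfrac34-\tilde p^2\big)|\zeta_r|^2-8p^2|Y_T|^2,$$
and $\frac34-\tilde p^2>\frac1{100}$. This proves the bound on $Q$.

Since $V$ is radial and non-negative, its potential is largest at the origin. We have $1/r\leq5/(6\xi)$, and (3.3) gives $\theta c\leq\frac3{16}$. So the value at the origin is
$$\int_0^\infty Vr\,\mathrm dr\leq\frac{40}3\int_0^{\pi/2}\frac{\theta^2c^2}\xi\,\mathrm d\xi\leq\frac{15}{16}\int_0^{\pi/2}\xi\cos\xi\,\mathrm d\xi=\frac{15}{16}\Big(\frac\pi2-1\Big)<\frac{11}{20}.$$
The other bound follows from $\int_0^\infty Vr^2\,\mathrm dr\leq16\int_0^v\theta^2\,\mathrm d\xi\leq\frac9{20}v^5$. ∎

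## 5 Gluing constituents

### 5.1 Approximate solutions

Fix an integer $\ell\geq4$ and $v_0>0$. Let $\xi_\infty=0$ or $\xi_\infty\in[v_0,\pi-v_0]$. Take $k\geq1$ constituents with centres $x_i$, signs $\sigma_i$ and masses $v_i\in[v_0,\pi/2]$. Denote their fields by $\xi_i$, $w_i$, and let $\xi_i^\infty$ be the limit of $\xi_i$, which is $v_i$ or $\pi-v_i$ according to the sign. With $r_i=|x-x_i|$, put
$$h=\xi_\infty-\sum_i\frac{\sigma_i}{r_i},\qquad h_i=h-\xi_i^\infty+\frac{\sigma_i}{r_i}.$$
We assume that there are numbers $R$ and $\eta$ with the following properties.

- **(a)** The balls $\{r_i<2R\}$ are disjoint, and $|h_i|\leq\eta$ on the $i$th ball.
- **(b)** $\sum_ir_i^{-2}\leq2R^{-2}$ outside the balls $\mathbb B_i=\{r_i<R\}$.
- **(c)** $\sum_iv_i^5/\max\{R,r_i\}\leq\frac12$ everywhere.
- **(d)** $\varepsilon:=k^{5/6}\big(\eta+\mathrm e^{-v_0R/10}\big)\leq R^{-M}$.

Constants $C$ in this section depend only on $\ell$ and $v_0$, and in particular not on $k$. The numbers $M$ and $R$ are taken large in terms of these constants.

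On the complement of the centres, take an oriented plane bundle $n^\perp$ with a connection for which $H=\nabla h$. Near $x_i$ we identify it with the bundle $n^\perp$ of the $i$th constituent, in such a way that the connections differ by $\alpha_iJ$ with $\operatorname{curl}\alpha_i=-\nabla h_i$. Since $h_i$ is harmonic, $\alpha_i$ and its derivatives can be taken to be $O(R\eta)$ on $\mathbb B_i$.

Let $\chi$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Outside the balls $\mathbb B_i$, put $\xi_0=h$ and $w_0=0$. Inside $\mathbb B_i$, replace $\alpha_i$ by $(1-\chi(r_i))\alpha_i$ and put
$$\xi_0=h+\chi(r_i/R)\Big(\xi_i-\xi_i^\infty+\frac{\sigma_i}{r_i}\Big)-\chi(r_i)h_i,\qquad w_0=\chi(r_i/R)\,w_i .$$
These data agree with the constituent for $r_i\leq\frac12$, and $0<h<\pi$ outside the balls by the maximum principle. So they define a smooth configuration $(A_0,U_0)$ on $\mathbb R^3$.

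The curvature of $A_0$ and its derivatives are uniformly bounded. We define Sobolev norms using $A_0$, so the embedding and multiplication theorems hold with uniform constants.

The error $\mathcal F_0=\mathcal F(A_0,U_0)$ vanishes outside the balls. By Proposition 3.2, its $C^\ell$ norm is at most $R^C(\eta+\mathrm e^{-v_0R/10})$. Hence
$$\|\mathcal F_0\|_{H^\ell}+\|\mathcal F_0\|_{6/5}\leq R^C\varepsilon. \tag{5.1}$$

We shall use the following neighbourhoods of the wall:
$$\Omega_a=\{|\cos\xi_0|<a/(20R)\},\qquad a=1,\dots,7 .$$
By (3.4), $\Omega_7$ does not meet the balls. So on $\Omega_7$ the field $n$ is covariantly constant, $|\nabla\xi_0|\leq2R^{-2}$, and $\mathcal D$ preserves parallel and perpendicular components. There $\mathcal D(\alpha n,\tau n)=(\operatorname{curl}\alpha+\nabla\tau)n$, which makes sense across the wall. We measure errors in the norm
$$\|\mathcal R\|=\|\mathcal R\|_{H^\ell}+\|\mathcal R-1_{\Omega_7}\mathcal R^\perp\|_{6/5}.$$

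### 5.2 The linear problem away from the wall

Here $\mathcal D$ denotes the linearisation at $(A_0,U_0)$.

**Lemma 5.1.** *For each $\mathcal R$ of finite norm there is $y=(a,\psi)$ with $\|y\|_{H^{\ell+1}}\leq R^C\|\mathcal R\|$ and $y^\perp=0$ on $\Omega_2$, such that $\mathcal Dy+\mathcal R$ vanishes outside $\Omega_3$ and is perpendicular on $\Omega_3$.*

*Proof.* Let $b$ be smooth and compactly supported, with $Z=0$ on $\Omega_1$. Put $\|b\|_*^2=\|Db\|_2^2+\|mZ\|_2^2$.

Outside the balls, $Q\geq(1-CR^{-2})|mZ|^2$. Inside $\mathbb B_i$, the coefficients of $Q$ differ from those of the constituent by at most $R^C(\eta+\mathrm e^{-v_0R/10})$. So Lemma 4.1 gives
$$Q\geq\tfrac1{200}|mZ|^2-(W+W')|X|^2,\qquad W=\sum_i1_{\mathbb B_i}V_i,\qquad\|W'\|_{3/2}\leq R^C\varepsilon .$$
By Lemma 4.1 and (c), $(-\Delta)^{-1}W\leq\frac{11}{20}+\frac9{40}<\frac45$. Schur's test then shows that $W^{1/2}(-\Delta)^{-1}W^{1/2}$ has norm at most $\frac45$. With Kato's inequality, this gives $\int W|b|^2\leq\frac45\|Db\|_2^2$. Using $\|b\|_6\leq C\|Db\|_2$ for the term $W'$, we conclude that
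$$\|Db\|_2^2+\int Q\geq\tfrac1{200}\|b\|_*^2,\qquad\|e_1\|_2+\|e_2\|_2\leq C\|b\|_* .$$
Now substitute (4.1) and (4.4) into (4.5). The terms involving $\mathcal F_0$ are at most $R^C\varepsilon\|b\|_*^2$ by (5.1), and can be absorbed. The result is
$$\|b\|_*\leq C\|\mathcal D^*b\|_2 .$$

To fix the gauge, let $G\lambda=(-D\lambda,[\lambda,\Phi_0])$, where $\lambda$ is smooth and compactly supported with $\lambda^\perp=0$ on $\Omega_1$. Since $\mathcal DG\lambda=[\lambda,\mathcal F_0]$,
$$|\langle\mathcal D^*b,G\lambda\rangle_{L^2}|\leq\|\mathcal F_0\|_{3/2}\|b\|_6\|\lambda\|_6\leq R^C\varepsilon\|\mathcal D^*b\|_2\|G\lambda\|_2 .$$
Hence $\|b\|_*\leq C\|\mathcal D^*b+G\lambda\|_2$. Also $|\langle\mathcal R,b\rangle_{L^2}|\leq C\|\mathcal R\|\,\|b\|_*$, because $|m|\geq1$ on $\Omega_7$.

By the Riesz representation theorem, there is $y$ with $\|y\|_2\leq C\|\mathcal R\|$ which solves
$$\mathcal Dy=-\mathcal R,\qquad G^*y=0$$
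weakly outside $\overline\Omega_1$. The parallel components of these equations hold on all of $\Omega_7$, where they form an elliptic system with constant coefficients.

Outside $\overline\Omega_1$ the full system is elliptic. Indeed, contracting the symbol of $\mathcal D$ with its unit covector gives $\psi^\parallel+(\tan|\Phi_0|/|\Phi_0|)\psi^\perp$. This determines $\psi$, and $a$ is then determined by the symbols of its curl and divergence. The inverse symbol, the coefficients and their derivatives are bounded by $R^C$.

Freezing coefficients on balls of radius $R^{-C}$ and summing the interior estimates bounds $y$ in $H^{\ell+1}$ outside $\Omega_2$ by $R^C\|\mathcal R\|$. The same bound holds for $y^\parallel$ on $\Omega_3$. It remains to multiply $y^\perp$ by a function of $\xi_0$ which vanishes on $\Omega_2$ and equals $1$ outside $\Omega_3$. ∎

### 5.3 The linear problem near the wall

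A perturbation moves the wall, so near it we cannot expand $m$ about $\xi_0$. We keep the exact coefficients instead. Given $y=(a,\psi)$ with $\|y\|_{H^{\ell+1}}\leq R^{-3}$, put $\alpha=n\cdot a$ and $\xi=\xi_0+n\cdot\psi$ on $\Omega_7$. In this subsection $c$, $m$ and $\theta$ are evaluated at this $\xi$. For perpendicular vector fields $z$, define
$$\mathcal B_yz=\operatorname{curl}z+\alpha\times Jz-m(Jz+\theta\nabla\xi\times z).$$
The next lemma requires no regularity of the set $\{c=0\}$.

**Lemma 5.2.** *Let $S\in H^\ell$ be perpendicular, and vanish on $\Omega_2$ and outside $\Omega_3$. Then there are perpendicular fields $z,e\in H^\ell$, vanishing outside $\Omega_6$ and with $e=0$ on $\Omega_5$, such that $c(\mathcal B_yz+S-e)=0$ and*
$$\|z\|_{H^\ell}+\mathrm e^R\|e\|_{H^\ell}\leq R^C\|S\|_{H^\ell}.$$

*Proof.* On the open set $O=\Omega_7\cap\{c\neq0\}$ we have $|m|\geq R$ and $|\nabla\xi|\leq CR^{-2}$. Let $\varphi$ be a function of $\xi_0$ with values in $[0,1]$, equal to $0$ on $\Omega_3$ and to $1$ outside $\Omega_4$, with $|\nabla\varphi|\leq C/R$. The weight $\omega=|m|^\ell\mathrm e^{R\varphi}$ then satisfies $|\nabla\log\omega|\leq\frac14|m|$.

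The operator $\operatorname{curl}+\alpha\times J$ is symmetric and commutes with the skew operator $J$, and $\operatorname{sgn}m$ is locally constant on $O$. So for perpendicular $b\in C^1_c(O)$,
$$\int\big\langle\omega^{-1}\mathcal B_y^*(\omega b),\operatorname{sgn}(m)Jb\big\rangle\geq\int\big(|m|(1-|\nabla\xi|)-|\nabla\log\omega|\big)|b|^2\geq\frac12\int|m|\,|b|^2 .$$
By duality there is a weak solution of $\mathcal B_yz_0=-S$ on $O$ with
$$\big\||m|^{1/2}\omega z_0\big\|_2\leq2\big\||m|^{-1/2}\omega S\big\|_2\leq R^C\|S\|_2. \tag{5.2}$$

For $x\in O\cap\Omega_6$, let $\mathbb B$ be the ball about $x$ of radius $\rho=|c(x)|$. It lies in $O$, and $|m|$ is comparable to $1/\rho$ on it. The equation expresses $\operatorname{curl}z_0$ in terms of $z_0$ and $S$. Its covariant divergence expresses $\operatorname{div}z_0$ in terms of $z_0$, $S$ and $m^{-1}\operatorname{div}S$. After rescaling $\mathbb B$ to unit size, the coefficients of this div–curl system are uniformly bounded in $H^\ell$. Hence
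$$\sum_{i\leq\ell}\rho^i\|D^iz_0\|_{L^2(\frac12\mathbb B)}\leq C\big(\|z_0\|_{L^2(\mathbb B)}+\|S\|_{H^\ell(\mathbb B)}\big). \tag{5.3}$$

Let $\tilde\chi$ be a function of $\xi_0$ equal to $1$ on $\Omega_5$ and supported in $\Omega_6$. Put $z=\tilde\chi z_0$ and $e=\nabla\tilde\chi\times z_0$, extended by zero outside $O$. Since $c$ has a small Lipschitz constant, we can cover $O\cap\Omega_6$ by balls $\frac12\mathbb B$ whose doubles have bounded overlap.

A subordinate partition of unity writes $z$ as a sum of compactly supported pieces. By (5.3), each piece has $H^\ell$ norm at most $C\rho^{-\ell}$ times the right side of (5.3). The balls which meet the support of $S$ have $\rho\geq1/(20R)$. So (5.2) shows that the sum converges in $H^\ell(\mathbb R^3)$, with the stated bound.

On balls which meet the support of $\nabla\tilde\chi$ we have $S=0$ and $\varphi=1$. This gives the bound on $e$. Finally, $c(\mathcal B_yz+S-e)$ is continuous and vanishes almost everywhere, so it vanishes everywhere. ∎

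### 5.4 The nonlinear problem

**Proposition 5.3.** *There are $M$ and $R_0$, depending only on $\ell$ and $v_0$, with the following property. If (a)–(d) hold with $R\geq R_0$, then (2.1) has a finite-energy solution of class $C^{\ell-2}$ with $\xi\to\xi_\infty$ uniformly at infinity. Its degree is given by (2.5), where $k_\pm$ is the number of constituents of sign $\pm$.*

*Proof.* Let $\mathcal K$ be the set of triples $(y,z,e)$ with
$$\|y\|_{H^{\ell+1}}+\|z\|_{H^\ell}\leq R^{C_1}\varepsilon,\qquad\|e\|\leq\varepsilon,$$
such that $y^\perp=e^\perp=0$ on $\Omega_2$, and $z$ is perpendicular and vanishes outside $\Omega_6$. The constant $C_1$ is chosen below. The set $\mathcal K$ is convex, and is compact and metrisable in the weak topology.

A triple determines the configuration $A=A_0+a+z$, $U=\pm\exp(2(\Phi_0+\psi))$. On $\Omega_2$ this means $U=\exp(2(\xi_0+n\cdot\psi)n)$, so $U$ is well defined across the wall. Put
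$$\mathcal R=\mathcal F(A,U)-\mathcal Dy-\mathcal B_yz+e .$$

On $\Omega_2$, direct substitution in (2.3) gives $\mathcal R=\operatorname{cof}z+e$. This is parallel, and we use it to define $\mathcal R$ on the wall. Outside $\Omega_1$, the derivatives of $a$ and $z$ cancel, and $\mathcal R-\mathcal F_0-e$ is a smooth function of position and $(a,z,\psi,D\psi)$. It vanishes to second order in the latter variables, and its derivatives are bounded by $R^C$. Thus it is quadratically small in both $H^\ell$ and $L^1$, and
$$\|\mathcal R\|\leq R^C\varepsilon+R^C(R^{C_1}\varepsilon)^2\leq2R^C\varepsilon$$
if $M\geq2C_1$. Here $C$ is independent of $C_1$.

Let $\Gamma(y,z,e)$ be the set of $(y',z',e')\in\mathcal K$ which satisfy
$$\mathcal Dy'+\mathcal B_yz'+\mathcal R=e', \tag{5.4}$$
where the perpendicular component is multiplied by $\cos(\xi_0+n\cdot\psi)$ on $\Omega_2$. This set is convex.

To see that it is non-empty, take $y'$ from Lemma 5.1. Then $S=\mathcal Dy'+\mathcal R$ vanishes on $\Omega_2$, since it is both parallel and perpendicular there. So Lemma 5.2 supplies $z'$ and $e'$, with
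$$\|y'\|_{H^{\ell+1}}+\|z'\|_{H^\ell}\leq R^C\varepsilon,\qquad\|e'\|\leq R^C\mathrm e^{-R}\varepsilon. \tag{5.5}$$
This triple lies in $\mathcal K$ if we choose first $C_1$, then $M$, and then $R_0$ large.

Weak convergence in $\mathcal K$ implies local $C^1$ convergence, so $\Gamma$ has closed graph. The Kakutani–Fan–Glicksberg theorem [10] states that a correspondence with closed graph and non-empty convex values, from a non-empty compact convex subset of a locally convex space to itself, has a fixed point. At a fixed point, (5.4) says exactly that $\mathcal F(A,U)=0$.

Reversing the change of variables of Section 2.2 gives a $C^{\ell-2}$ solution of (2.1). It has $L,\hat F\in L^2$, and hence $E=2\int|L|^2<\infty$. Also $\xi-\xi_\infty$ lies in $L^6$ and tends to zero.

Near $x_i$ we have $D\Phi_0(x_i)=p_0\,\mathrm{Id}$ with $p_0\geq v_0^2/4$, and $\psi$ is small in $C^1$. So $\Phi$ has exactly one zero there, with positive jacobian. Away from the centres, the maximum principle for $h$ shows that $\xi_0$ is bounded away from $\pi$, and also from $0$ if $\xi_\infty>0$. Lemma 2.1 therefore gives the degree. ∎

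## 6 Solutions of higher degree

### 6.1 Solutions with prescribed constituents

**Theorem 6.1.** *Let $k_+,k_-\geq0$ and $\nu\geq2$ be integers, with $k_++k_-\geq1$. There is $d>0$ with the following property. Let $|\xi_\infty-\pi/2|\leq1/d$, and let $X_\pm\subset\mathbb R^3$ be disjoint sets of $k_\pm$ points, with any two points of $X_+\cup X_-$ at least $d$ apart. Then (2.1) has a finite-energy solution of class $C^\nu$ with*
$$\operatorname{tr}U\to2\cos\xi_\infty,\qquad U^{-1}(1)=X_+,\qquad U^{-1}(-1)=X_-,$$
*and with degree (2.5). In particular, for $\xi_\infty=\pi/2$ and every $N\geq1$, the choice $k_+=k_-=N$ gives solutions with $\deg=N$ and $E=12\pi^2N$, for an open set of $6N$ position parameters.*

*Proof.* Take $\ell=\nu+2$ and $v_0=1$. Place constituents of mass $\pi/2$ and sign $\pm$ at the points of $X_\pm$, and put $\eta=(2k+1)/d$. Conditions (a)–(d) hold if we choose first $R$ and then $d$ large. So Proposition 5.3 gives a solution with $U=\pm1$ near the required points. To fix these points exactly, we use the translation modes of the constituents.

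For the $i$th constituent and $\mu=1,2,3$, the pair $a_l=F_{\mu l}$, $\psi=D_\mu\Phi$ solves the linearised equation, and $\psi(x_i)$ is $p_0$ times the $\mu$th basis vector. Up to exponentially decaying terms, this pair is parallel and equal to
$$a_l=-\epsilon_{\mu lj}\,\partial_j(-\sigma_i/r_i)\,n,\qquad\psi=\partial_\mu(-\sigma_i/r_i)\,n .$$
This last pair solves $\operatorname{curl}\alpha+\nabla\tau=0$ away from $x_i$, and is square integrable at infinity.

Cut off the exponentially decaying terms with $\chi(r_i/R)$, and multiply by $1-\chi(r_j)$ for each $j\neq i$. This gives fields $y_{i\mu}$ which are parallel outside $\mathbb B_i$ and vanish at the other centres. They are $O(d^{-2})$ on the other balls, and $\mathcal Dy_{i\mu}$ vanishes outside the balls. Hence
$$\|y_{i\mu}\|_{H^{\ell+1}}\leq R^C,\qquad\|\mathcal Dy_{i\mu}\|\leq R^C\varepsilon .$$

Now add the conditions $\psi(x_i)=0$ to the definition of $\mathcal K$. Given a solution of (5.4) satisfying (5.5), we can enforce them by adding to $y'$ a combination $\tilde y$ of the $y_{i\mu}$, with coefficients at most $R^C\varepsilon$. Adding $\mathcal D\tilde y$ to $e'$ preserves (5.4), and changes $\|e'\|$ by at most $R^C\varepsilon^2$, as we may assume $k\leq R$. So the proof of Proposition 5.3 goes through with larger $C_1$ and $M$, and yields $U(x_i)=\sigma_i$. ∎

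### 6.2 Solutions with arbitrary vacuum

When $\xi_\infty<\pi/2$, an isolated constituent of sign $-$ would need mass greater than $\pi/2$. A large number of them can nevertheless be glued, because together they raise $h$ close to $\pi$.

**Theorem 6.2.** *For every $\xi_\infty\in[0,\pi]$ and integer $\nu\geq2$ there is $N_0$ such that, for every integer $N\geq N_0$, equation (2.1) has a $C^\nu$ solution with $\operatorname{tr}U\to2\cos\xi_\infty$, $\deg=N$ and $E=12\pi^2N$. This includes the boundary condition $U\to1$.*

*Proof.* By Theorem 6.1 and the symmetry $U\mapsto-U$, we may assume $\xi_\infty<\pi/2$. Choose $N$ points on the unit sphere which are separated by a fixed multiple of $N^{-1/2}$ and become equidistributed as $N\to\infty$. Dilate the sphere to radius $N/(\pi-\frac14-\xi_\infty)$, and give these points sign $-$. Let $R=(\log N)^2$.

Separation and equidistribution give
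$$\sum_{j\neq i}\frac1{|x_i-x_j|}\to\pi-\tfrac14-\xi_\infty$$
uniformly in $i$. At any $x\in\mathbb R^3$, omitting a nearest point from the sums, they also give
$$\sum r_j^{-1}\leq\pi+o(1),\qquad\sum r_j^{-2}=O(N^{-1}\log N).$$
If $\xi_\infty>0$, add $N$ points of sign $+$, so far from the sphere and from each other that these estimates are unaffected.

Choose each mass so that $h_i(x_i)=0$. The masses then tend to $\frac14$ for sign $-$ and to $\xi_\infty$ for sign $+$. So they lie in $[v_0,\pi/2]$ for some $v_0$ independent of $N$. For large $N$, conditions (b) and (c) hold, and (a) holds with $\eta=O(RN^{-1}\log N)$. Thus
$$\varepsilon=O\big(N^{-1/6}(\log N)^3\big),$$
which is eventually smaller than $R^{-M}$. Proposition 5.3 applies with $\ell=\nu+2$, and (2.5) gives degree $N$. ∎

## 7 Concluding remarks

We have shown that an $\mathrm{SU}(2)$ gauge field removes Manton's obstruction to BPS skyrmions in flat space. The model keeps the Dirichlet term and the round target, and its energy has only quadratic and quartic terms.

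The quartic part of $E$ is a perfect square, so $E$ lies on the boundary of the positive definite family of [6]. Adding $t\int|\hat F|^2$ with $t>0$ moves it into the interior. Since the solution of Theorem 3.3 has $\hat F\in L^2$, the same superposition argument shows that the infimum in degree $N\geq1$ then lies between $12\pi^2N$ and $(12\pi^2+Ct)N$. So that family contains models whose binding energy per baryon is arbitrarily small, uniformly in $N$.

Some questions remain open. For $U\to1$ we know the infimum in every degree, but we have not shown that it is attained when $2\leq N<N_0$. The large-degree solutions with this boundary condition are built on a magnetic field decaying like $r^{-2}$, and it would be good to find solutions with faster decay. We also do not claim infinite differentiability across the wall: the separation in Theorem 6.1 and the threshold in Theorem 6.2 depend on the number of derivatives required.

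Finally, each constituent should carry a phase as well as a position. This suggests that the framed moduli space for $k_+=k_-=N$ has dimension $8N$, as it does for calorons. We do not know whether the two moduli spaces are globally related.
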